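# On the Lubin–Tate tower and Scholze's functor in top degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute Scholze's mod $p$ Jacquet–Langlands functor in its top degree $2n-2$, for every $p$-adic field $F$ and every admissible representation $\pi$ of $\mathrm{GL}_n(F)$. It is a twist of the space of $\mathrm{SL}_n(F)$-coinvariants of $\pi$, so it vanishes on all supersingular representations. For $\mathrm{GL}_2(F)$ it follows that the cohomology of an infinite-dimensional irreducible representation is concentrated in degree one, and that the functor in degree one is exact up to explicit abelian terms. The proof is local and needs no assumption on $p$.

**Contents.** 1. Introduction. 2. Sheaves on projective varieties. 3. On admissible representations. 4. Scholze's functor in top degree.

## 1. Introduction

Let $F$ be a finite extension of $\mathbb Q_p$, let $n\ge2$, and let $D$ be the central division algebra over $F$ of invariant $1/n$. Using the Lubin–Tate tower, Scholze [Sch] attached to an admissible mod $p$ representation $\pi$ of $\mathrm{GL}_n(F)$ a sheaf $\mathcal F_\pi$ on the adic projective space. He showed that the groups
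$$S^i(\pi)=H^i_{\text{ét}}(\mathbb P^{n-1}_{\mathbb C_p},\mathcal F_\pi)$$
are admissible representations of $D^\times$ with a commuting Galois action. They are expected to realise the mod $p$ Langlands and Jacquet–Langlands correspondences. To work with them one has to know in which degrees they live. Scholze proved that they vanish for $i>2n-2$ and that $S^0(\pi)$ is the space of $\mathrm{SL}_n(F)$-invariants. Already for $n=2$ this leaves the question whether $S^2(\pi)$ vanishes for supersingular $\pi$.

Several vanishing results are known. Scholze proved vanishing above degree $n-1$ when $\pi$ is injective over $\mathrm{GL}_n(\mathcal O_F)$. Ludwig [Lud] proved it for the principal series and the Steinberg representation of $\mathrm{GL}_2(\mathbb Q_p)$, by showing that a quotient of the tower is perfectoid. Johansson and Ludwig [JL] extended this to a class of parabolically induced representations of $\mathrm{GL}_n(F)$; see also [Yi] and [Xi]. These geometric arguments do not reach supersingular representations. Hu and Wang [HW] proved that $S^2$ vanishes on generic supersingular representations of $\mathrm{GL}_2(\mathbb Q_p)$ by a global method, and further results for this group are in [CDN] and [HM]. We know of no such general result when $F\ne\mathbb Q_p$ or $n\geq 3$.

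This paper has two aims. The first is to settle the question of the top degree completely. Our main result (Theorem 4.1) is a natural isomorphism
$$S^{2n-2}(\pi)\simeq \pi_{\mathrm{SL}_n(F)}(1-n)$$
for all $p$, $F$, $n$ and all admissible $\pi$. The second aim is to draw the consequences for $\mathrm{GL}_2(F)$, where only the degree one remains. We obtain the exactness of $S^1$ up to abelian terms, control of the Galois representations carried by subquotients, and compatibility with the reduction of Banach representations.

For $\ell$-torsion sheaves with $\ell\neq p$, a formula of this kind follows from Poincaré duality. For $p$-torsion sheaves the top cohomology is in general larger than the maximal constant quotient (Remark 2.6). Our observation is that the two agree as soon as the cohomology does not change when the algebraically closed base field is enlarged. Scholze proved this invariance for $\mathcal F_\pi$. To exploit it we use the cycle class of the diagonal. That way of proving duality is classical, and it was used in non-archimedean geometry by Zavyalov [Za] and by Li, Reinecke and Zavyalov [LRZ]. Here it is applied to sheaves whose stalks and cohomology may both be infinite-dimensional.

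## 2. Sheaves on projective varieties

This section contains the geometric part of the argument. We fix a complete algebraically closed extension $C$ of $\mathbb Q_p$. The letter $C'$ always denotes a complete algebraically closed extension of $C$.

Let $X$ be a smooth connected projective variety over $C$ of dimension $d\ge1$, viewed as an adic space. In this section a sheaf is an étale sheaf of $\mathbb F_p$-vector spaces. We choose a primitive $p$-th root of unity and omit Tate twists. We write $q_1,q_2:X\times X\to X$ for the projections and $\Delta$ for the diagonal.

### 2.1. Change of the base field

A sheaf is *overconvergent* if its pullback to every geometric point $\mathrm{Spa}(C',C'^+)$ is constant. A morphism of overconvergent sheaves is an isomorphism if it is one at all geometric points of rank one. We need the following facts, all valid for $p$-torsion coefficients.

**Theorem 2.1.**

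1. *The stalk of $R^jq_{i*}\mathcal G$ at a geometric point $\mathrm{Spa}(C',C'^+)$ of $X$ is $H^j(X\times\mathrm{Spa}(C',C'^+),\mathcal G)$.*
2. *The functors $q_i^*$ and $R^jq_{i*}$ preserve overconvergent sheaves.*
3. *The cohomology of a quasi-compact quasi-separated adic space commutes with filtered colimits.*
4. *For a proper morphism of varieties, higher direct images of torsion sheaves commute with the passage to adic spaces.*

*Proof.* These are 2.6.1, 8.2.3, 2.3.13 and 3.7.2 of [Hub]. ∎

**Definition 2.2.** A sheaf $\mathcal F$ on $X$ is *stable* if it is overconvergent and the maps $H^j(X,\mathcal F)\to H^j(X_{C'},\mathcal F)$ are bijective for all $j$ and all $C'$.

Let $V$ be an $\mathbb F_p$-vector space of any dimension and let $\underline V$ be the constant sheaf. By (3) and (4), $H^j(X_{C'},\underline V)$ is the tensor product of $V$ with the étale cohomology of the scheme $X_{C'}$. Hence $\underline V$ is stable, its cohomology vanishes above degree $2d$, and the trace gives an identification
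$$H^{2d}(X,\underline V)=V. \tag{2.1}$$

**Lemma 2.3.**

*(a) If $\mathcal F$ is overconvergent, the projection morphism $\mathcal F\otimes Rq_{2*}\mathbb F_p\to Rq_{2*}q_2^*\mathcal F$ is an isomorphism.*

*(b) If $\mathcal F$ is stable, then $R^jq_{1*}q_2^*\mathcal F$ is naturally the constant sheaf with value $H^j(X,\mathcal F)$.*

*Proof.* (a) Let $\xi=\mathrm{Spa}(C',C'^+)$ be a geometric point. The restriction of $q_2^*\mathcal F$ to $X\times\xi$ is constant with value $\mathcal F_\xi$. By Theorem 2.1(1), the map on stalks in degree $j$ is
$$\mathcal F_\xi\otimes H^j(X\times\xi,\mathbb F_p)\to H^j(X\times\xi,\underline{\mathcal F_\xi}).$$
It is bijective by Theorem 2.1(3).

(b) Pullback along $q_2$ defines a morphism $\underline{H^j(X,\mathcal F)}\to R^jq_{1*}q_2^*\mathcal F$. Both sheaves are overconvergent by Theorem 2.1(2). At a geometric point $\mathrm{Spa}(C',\mathcal O_{C'})$ the morphism is $H^j(X,\mathcal F)\to H^j(X_{C'},\mathcal F)$, which is bijective by assumption. ∎

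### 2.2. The class of the diagonal

On the scheme $X\times X$, the cycle class of the diagonal is a morphism
$$c:\Delta_*\mathbb F_p\to\mathbb F_p[2d]$$
in the derived category. The diagonal meets every fibre of $q_i$ transversally in one point, and the class of a point has trace one. So for $i=1,2$ the composite
$$\mathbb F_p\xrightarrow{Rq_{i*}(c)}Rq_{i*}\mathbb F_p[2d]\xrightarrow{\ \mathrm{tr}\ }\mathbb F_p \tag{2.2}$$
is the identity. We pull $c$ and the traces back to the adic spaces. By Theorem 2.1(4), the composite (2.2) is still the identity there.

For a sheaf $\mathcal F$ on the adic space $X$, tensoring $c$ with $q_2^*\mathcal F$ gives a morphism, natural in $\mathcal F$,
$$c_{\mathcal F}:\Delta_*\mathcal F\to q_2^*\mathcal F[2d].$$

**Proposition 2.4.** *If $\mathcal F$ is overconvergent, then $c_{\mathcal F}$ induces injections $H^j(X,\mathcal F)\to H^{j+2d}(X\times X,q_2^*\mathcal F)$.*

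*Proof.* By Lemma 2.3(a) and the naturality of the projection morphism, $Rq_{2*}(c_{\mathcal F})$ is identified with $\mathrm{id}_{\mathcal F}\otimes Rq_{2*}(c)$. By (2.2), this has the left inverse $\mathrm{id}_{\mathcal F}\otimes\mathrm{tr}$. Now apply $H^j(X,-)$. ∎

### 2.3. Constant quotients

Put $T(\mathcal F)=H^{2d}(X,\mathcal F)$, so that $T(\underline V)=V$ by (2.1). We now compute the map of Proposition 2.4 along the other projection.

**Theorem 2.5.** *Let $\mathcal F$ be a stable sheaf. For every $\mathbb F_p$-vector space $V$, the map $a\mapsto T(a)$ is a bijection*
$$\mathrm{Hom}(\mathcal F,\underline V)\simeq\mathrm{Hom}(H^{2d}(X,\mathcal F),V).$$

*Proof.* Let $\mathcal K=Rq_{1*}q_2^*\mathcal F[2d]$. By Lemma 2.3(b) its cohomology sheaves are constant, and $\mathcal H^0(\mathcal K)=\underline{T(\mathcal F)}$. The morphism $Rq_{1*}(c_{\mathcal F}):\mathcal F\to\mathcal K$ factors uniquely through $\tau_{\le0}\mathcal K$. We obtain a morphism of sheaves
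$$\eta_{\mathcal F}:\mathcal F\to\tau_{\le0}\mathcal K\to\underline{T(\mathcal F)},$$
natural in the stable sheaf $\mathcal F$. By (2.2) for $i=1$, it is the identity when $\mathcal F=\mathbb F_p$. By naturality it is then the identity for every constant sheaf.

We claim that $T(\eta_{\mathcal F})$ is injective. The composite
$$H^{2d}(X,\mathcal F)\to H^{2d}(X,\tau_{\le0}\mathcal K)\to H^{2d}(X,\mathcal K)=H^{4d}(X\times X,q_2^*\mathcal F)$$
is injective by Proposition 2.4, so its first arrow is injective. The complex $\tau_{\le-1}\mathcal K$ has constant cohomology sheaves, placed in degrees $-2d,\dots,-1$. Constant sheaves have no cohomology above degree $2d$, so $H^{2d}(X,\tau_{\le-1}\mathcal K)=0$. Hence
$$H^{2d}(X,\tau_{\le0}\mathcal K)\to H^{2d}(X,\underline{T(\mathcal F)})$$
is injective too. This proves the claim.

For any $a:\mathcal F\to\underline V$, the naturality of $\eta$ gives
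$$a=\underline{T(a)}\circ\eta_{\mathcal F}. \tag{2.3}$$
Take $a=\eta_{\mathcal F}$ and apply $T$. We find that $T(\eta_{\mathcal F})$ is an idempotent endomorphism of $T(\mathcal F)$. Being injective, it is the identity. Therefore $T(\underline b\circ\eta_{\mathcal F})=b$ for every $b:T(\mathcal F)\to V$. Together with (2.3), this shows that $b\mapsto\underline b\circ\eta_{\mathcal F}$ is inverse to $a\mapsto T(a)$. ∎

**Remark 2.6.** Overconvergence alone is not enough. Let $Z\subset\mathbb P^1$ be the closure of the disc $|t|\le1$ and let $j$ be the inclusion of its complement, an open disc. The sheaf $j_!\mathbb F_p$ is overconvergent, and $j_!\mathbb F_p\to\mathbb F_p$ is its universal map to a constant sheaf. The induced map on $H^2$ has kernel $H^1(Z,\mathbb F_p)$. This group contains the Kummer class of $1+at$ for $|p|<|a|<1$. The class is non-zero, because a $p$-th root on the disc would have supremum norm one and a linear coefficient of absolute value $|a/p|>1$.

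## 3. On admissible representations

We now collect what we need about representations and the sheaves attached to them. Let $E/\mathbb Q_p$ be a finite extension with ring of integers $\mathcal O$ and uniformiser $\varpi$. Put $G=\mathrm{GL}_n(F)$, $G^1=\mathrm{SL}_n(F)$ and $d=n-1$. Let $\mathrm{Gal}_F$ be the absolute Galois group of $F$. From now on $C$ is the completion of $\overline F$.

### 3.1. General facts

A representation means a smooth representation of $G$ on a torsion $\mathcal O$-module. We call $\pi$ *admissible* if it is killed by a power of $\varpi$ and $\pi^K$ is finite for every compact open subgroup $K$. Subquotients of admissible representations are admissible ([Em], §2.2).

Let $\pi(G^1)$ be the subrepresentation spanned by the vectors $gv-v$ with $g\in G^1$ and $v\in\pi$. Put $\pi_{G^1}=\pi/\pi(G^1)$.

**Lemma 3.1.**

*(a) For every $\pi$, the representation $\pi(G^1)$ has no non-zero $G^1$-coinvariants.*

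*(b) If $\pi$ is admissible and has a central character, then $\pi^{G^1}$ and $\pi_{G^1}$ are finite.*

*(c) If $\pi$ is admissible, irreducible and infinite-dimensional, then $\pi^{G^1}=\pi_{G^1}=0$.*

*Proof.* (a) Let $\pi'=\pi(G^1)$. The group $G^1$ acts trivially on both ends of
$$0\to\pi'_{G^1}\to\pi/\pi'(G^1)\to\pi_{G^1}\to0.$$
So it acts on the middle term through a homomorphism to the abelian group $\mathrm{Hom}(\pi_{G^1},\pi'_{G^1})$. As $G^1$ is perfect, this action is trivial. Hence $\pi'=\pi'(G^1)$.

(b) An open subgroup $Z_0$ of the centre acts trivially on $\pi$. The subgroup $Z_0G^1$ is open in $G$, and it acts trivially on the two admissible representations in question.

(c) Otherwise $G^1$ acts trivially on $\pi$. Then $G$ acts through an abelian quotient, so every $\pi^K$ is $G$-stable. For small $K$ this gives $\pi=\pi^K$, which is finite. ∎

### 3.2. The Lubin–Tate tower

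Let $K_0=\mathrm{GL}_n(\mathcal O_F)$ and let $K_m$ be its $m$-th principal congruence subgroup. Let $\mathcal M_m$ be the Lubin–Tate space over $C$ of level $K_m$, with quasi-isogenies of all heights allowed. Let $\mathcal M_\infty$ be the space at infinite level, on which we let $G$ act on the left.

**Theorem 3.2.** *The period map $\mathcal M_0\to\mathbb P^d$ is étale and surjective, the maps $\mathcal M_m\to\mathcal M_0$ are finite étale covers, and $\mathcal M_\infty\to\mathbb P^d$ is a $G$-torsor. There is a continuous map $\delta:|\mathcal M_\infty|\to F^\times$ with $\delta(gy)=\det(g)\delta(y)$ which induces bijections $\pi_0(\mathcal M_m)\simeq F^\times/\det K_m$.*

*Proof.* For the first sentence see [GH] and §6 of [SW]. The connected components are determined in [Str]. ∎

For a representation $\pi$ and an étale map $U\to\mathbb P^d$, let $\mathcal F_\pi(U)$ be the module of continuous $G$-equivariant maps $|U\times_{\mathbb P^d}\mathcal M_\infty|\to\pi$. Put $S^i(\pi)=H^i(\mathbb P^d,\mathcal F_\pi)$.

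**Theorem 3.3** (Scholze).

1. *The functor $\pi\mapsto\mathcal F_\pi$ is exact. If $x$ is a geometric point of $\mathbb P^d$ and $y$ is a lift of $x$ to $\mathcal M_\infty$, evaluation at $y$ is an isomorphism $e_y:(\mathcal F_\pi)_x\to\pi$.*
2. *If $\pi$ is admissible, then $S^i(\pi)$ is an admissible representation of $D^\times$ with a commuting continuous action of $\mathrm{Gal}_F$, and it vanishes for $i>2d$. For every $C'$, the map $S^i(\pi)\to H^i(\mathbb P^d_{C'},\mathcal F_\pi)$ is bijective.*
3. *If $\pi$ is admissible, then $S^0(\pi)\simeq\pi^{G^1}$. The group $D^\times$ and the Weil group act on it through $F^\times=G/G^1$, by means of the reduced norm and the reciprocity map.*

*Proof.* These are Proposition 3.1, Theorem 3.2 and Proposition 4.7 of [Sch]. The proof of (1) applies to any torsion coefficients, and (2) passes from $\mathbb F_p$ to $\mathcal O/\varpi^s$ by dévissage. ∎

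We will use some explicit sections. Write $y_m$ for the image in $\mathcal M_m$ of a point $y$ of $\mathcal M_\infty$. The space $\mathcal M_m\times_{\mathbb P^d}\mathcal M_\infty$ is a disjoint union of copies of $\mathcal M_\infty$ indexed by $G/K_m$. The copy indexed by $gK_m$ consists of the points $(y_m,gy)$. For $v\in\pi^{K_m}$, the rule $(y_m,gy)\mapsto gv$ therefore defines a section
$$s_v\in\mathcal F_\pi(\mathcal M_m).$$
Its germ at $y_m$ is sent to $v$ by $e_y$.

**Proposition 3.4.** *If $\pi$ is admissible and killed by $\varpi$, then $\mathcal F_\pi$ is stable.*

*Proof.* By Theorem 3.2, a geometric point $\mathrm{Spa}(C',C'^+)\to\mathbb P^d$ lifts compatibly to all the $\mathcal M_m$. The sections $s_v$ then define a morphism from the constant sheaf $\underline\pi$ to the pullback of $\mathcal F_\pi$. It is an isomorphism on all stalks by Theorem 3.3(1). So $\mathcal F_\pi$ is overconvergent. The other condition is part of Theorem 3.3(2). ∎

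**Proposition 3.5.**

*(a) If $\pi_{G^1}=0$, every morphism from $\mathcal F_\pi$ to a constant sheaf is zero.*

*(b) If $G^1$ acts trivially on $\pi$, then $\mathcal F_\pi$ is constant.*

*Proof.* (a) Let $a:\mathcal F_\pi\to\underline V$ be a morphism. For a geometric point $y$ of $\mathcal M_\infty$ above $x$, put $a_y=a_x\circ e_y^{-1}:\pi\to V$. Since $e_{gy}=g\circ e_y$, we have
$$a_{gy}=a_y\circ g^{-1}. \tag{3.1}$$

For $v\in\pi^{K_m}$, the element $a_y(v)$ is the value at $y_m$ of the locally constant function $a(s_v)$ on $\mathcal M_m$. If $k\in\mathrm{SL}_n(\mathcal O_F)$, then $y_m$ and $(ky)_m$ lie in the same connected component, by Theorem 3.2. So $a_{ky}(v)=a_y(v)$. As $m$ is arbitrary, (3.1) shows that $a_y$ is invariant under $\mathrm{SL}_n(\mathcal O_F)$.

This holds for every $y$. Applying it to $gy$ and using (3.1) again, we see that $a_y$ is invariant under $g^{-1}\mathrm{SL}_n(\mathcal O_F)g$ for every $g\in G$. Every elementary matrix lies in one of these groups, so they generate $G^1$. Thus $a_y$ factors through $\pi_{G^1}=0$, and $a$ vanishes on all stalks.

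(b) Here $G$ acts on $\pi$ through the determinant. For $v\in\pi$, the map $y\mapsto\delta(y)v$ is continuous and equivariant, so it is a global section of $\mathcal F_\pi$. The resulting morphism $\underline\pi\to\mathcal F_\pi$ is an isomorphism on stalks. ∎

## 4. Scholze's functor in top degree

In this section we prove the main theorem and then apply it to $\mathrm{GL}_2(F)$ and to Banach representations.

### 4.1. The main theorem

We regard $\pi_{G^1}=S^0(\pi_{G^1})$ as a representation of $D^\times\times\mathrm{Gal}_F$ by Theorem 3.3(3). This action factors through an abelian quotient.

**Theorem 4.1.** *Let $\pi$ be an admissible representation of $\mathrm{GL}_n(F)$, or a union of admissible subrepresentations. There is a natural $D^\times\times\mathrm{Gal}_F$-equivariant isomorphism*
$$S^{2n-2}(\pi)\simeq\pi_{\mathrm{SL}_n(F)}(1-n).$$

*Proof.* Both sides commute with filtered unions, by Theorems 3.3(1) and 2.1(3). So we may assume that $\pi$ is admissible, say killed by $p^s$.

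We first show that $S^{2d}(\sigma)=0$ for every admissible $\sigma$ with $\sigma_{G^1}=0$. Suppose that $\sigma$ is killed by $\varpi$. By Proposition 3.4 we may apply Theorem 2.5 to $\mathcal F_\sigma$, with $V=S^{2d}(\sigma)$. We get
$$\mathrm{Hom}(V,V)\simeq\mathrm{Hom}(\mathcal F_\sigma,\underline V).$$
The right side is zero by Proposition 3.5(a), so $V=0$. In general, each $\varpi^j\sigma/\varpi^{j+1}\sigma$ is a quotient of $\sigma$, and so has no non-zero coinvariants. The claim follows from the long exact sequences.

By Lemma 3.1(a), this applies to $\sigma=\pi(G^1)$. Since also $S^{2d+1}(\sigma)=0$, the map
$$S^{2d}(\pi)\to S^{2d}(\pi_{G^1})$$
is an isomorphism.

Finally, let $h\in H^2(\mathbb P^d,\mathbb Z/p^s(1))$ be the class of a hyperplane. The sheaf $\mathcal F_{\pi_{G^1}}$ is constant by Proposition 3.5(b). By Theorem 2.1(3) and (4), cup product with $h^d$ is therefore an isomorphism
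$$S^0(\pi_{G^1})(-d)\to S^{2d}(\pi_{G^1}).$$
It is equivariant, because $h$ is fixed by $D^\times$ and by the Weil group. ∎

**Corollary 4.2.** *If $\pi$ is admissible, irreducible and infinite-dimensional, then $S^{2n-2}(\pi)=0$. In particular this holds for every irreducible admissible supersingular representation of $\mathrm{GL}_n(F)$.*

*Proof.* Combine Theorem 4.1 with Lemma 3.1(c). ∎

### 4.2. The group $\mathrm{GL}_2(F)$

In this subsection $n=2$. Then $S^0$ and $S^2$ are both known, and we can describe exactly how $S^1$ fails to be exact.

**Theorem 4.3.** *If $\pi$ is an admissible, irreducible and infinite-dimensional representation of $\mathrm{GL}_2(F)$, then $S^i(\pi)=0$ for $i\ne1$. Every exact sequence $0\to\pi_1\to\pi_2\to\pi_3\to0$ of admissible representations induces an exact sequence*
$$\pi_2^{G^1}\to\pi_3^{G^1}\to S^1(\pi_1)\to S^1(\pi_2)\to S^1(\pi_3)\to(\pi_1)_{G^1}(-1)\to(\pi_2)_{G^1}(-1).$$
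*In particular, $S^1$ is exact on the category of admissible representations with no finite-dimensional irreducible subquotient.*

*Proof.* The first assertion follows from Corollary 4.2, Theorem 3.3 and Lemma 3.1(c). The sequence is the long exact cohomology sequence, rewritten by Theorems 3.3(3) and 4.1.

For the last assertion, let $\sigma\neq0$ be admissible with trivial action of $G^1$. For small $K$, the module $\sigma^K$ is a non-zero finite subrepresentation, so $\sigma$ has a finite-dimensional irreducible subquotient. Hence the objects of the category have neither invariants nor coinvariants under $G^1$. ∎

Scholze's computation of $S^0$ lets one pass from a representation to its subrepresentations. We can now pass to arbitrary subquotients.

**Corollary 4.4.** *Let $\sigma$ be a subquotient of an admissible representation $\pi$ of $\mathrm{GL}_2(F)$. There are equivariant maps*
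$$S^1(\pi)\xleftarrow{\ \alpha\ }A\xrightarrow{\ \beta\ }S^1(\sigma)$$
*such that $D^\times\times\mathrm{Gal}_F$ acts on $\ker\alpha$ and on $\operatorname{coker}\beta$ through an abelian quotient. These two modules are finite if $\pi$ has a central character.*

*In particular, every irreducible representation of $\mathrm{Gal}_F$ with non-abelian image which is a subquotient of $S^1(\sigma)$ is also a subquotient of $S^1(\pi)$.*

*Proof.* Write $\sigma=\pi''/\pi'$ with $\pi'\subset\pi''\subset\pi$, and put $A=S^1(\pi'')$. By Theorem 4.3, $\ker\alpha$ is a quotient of $(\pi/\pi'')^{G^1}$, and $\operatorname{coker}\beta$ embeds in $\pi'_{G^1}(-1)$. The finiteness follows from Lemma 3.1(b).

An irreducible Galois representation with non-abelian image occurs in neither of these modules. So if it occurs in $S^1(\sigma)$, it occurs in $A$, and then in the image of $\alpha$. ∎

### 4.3. Banach representations

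Let $n$ be arbitrary again. Let $\Pi$ be an admissible unitary $E$-Banach representation of $G$ with a central character, and let $\Theta\subset\Pi$ be an open bounded $G$-stable lattice. Each $\Theta/\varpi^s$ is admissible. Following [Pas], we pass to the limit and put
$$\widehat S^i(\Theta)=\varprojlim_sS^i(\Theta/\varpi^s),\qquad \widehat S^i(\Pi)=\widehat S^i(\Theta)[1/p].$$
Let $\Pi_{G^1}$ be the largest Hausdorff quotient of $\Pi$ on which $G^1$ acts trivially.

**Theorem 4.5.**

*(a) The space $\Pi_{G^1}$ is finite-dimensional, and $\widehat S^{2n-2}(\Pi)\simeq\Pi_{G^1}(1-n)$. It vanishes if $\Pi$ is topologically irreducible and infinite-dimensional.*

*(b) Let $n=2$, and assume that $\Theta/\varpi$ has neither invariants nor coinvariants under $G^1$. Then $\widehat S^1(\Theta)$ is torsion-free and $\widehat S^1(\Theta)/\varpi\simeq S^1(\Theta/\varpi)$.*

*Proof.* (a) Let $Q=\varprojlim_s(\Theta/\varpi^s)_{G^1}$, the $\varpi$-adic completion of the coinvariants of $\Theta$. Theorem 4.1 gives $\widehat S^{2d}(\Theta)\simeq Q(-d)$. The module $Q/\varpi=(\Theta/\varpi)_{G^1}$ is finite by Lemma 3.1(b), so $Q$ is finitely generated over $\mathcal O$.

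The map $\Theta\to Q$ is surjective modulo $\varpi$, and hence surjective by completeness. Its kernel is the closure of the span of the vectors $gv-v$ with $g\in G^1$. Thus $Q[1/p]$ is a finite-dimensional Hausdorff quotient of $\Pi$, and every Hausdorff quotient with trivial action of $G^1$ factors through it. So $Q[1/p]=\Pi_{G^1}$, and (a) follows.

(b) By dévissage, no $\Theta/\varpi^s$ has invariants or coinvariants under $G^1$. By Theorem 4.3, the transition maps $S^1(\Theta/\varpi^{s+1})\to S^1(\Theta/\varpi^s)$ are surjective, and the sequences
$$0\to S^1(\Theta/\varpi^s)\xrightarrow{\ \varpi\ }S^1(\Theta/\varpi^{s+1})\to S^1(\Theta/\varpi)\to0$$
are exact. Their inverse limit is therefore exact, which is the assertion. ∎

### 4.4. Final remarks

The proof uses admissibility to know that the cohomology of $\mathcal F_\pi$ is independent of the base field. Remark 2.6 shows that this hypothesis cannot be dropped from Theorem 2.5, and we make no claim about general smooth representations.

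For $n=2$, Theorems 3.3(3) and 4.1 determine Scholze's functor outside the middle degree. For $n\ge3$, our argument does not decide whether $S^i(\pi)$ vanishes for $n\le i\le2n-3$. The construction of Section 2.3 gives a morphism of sheaves only in the top degree. In lower degrees one would have to understand extensions of $\mathcal F_\pi$ by constant sheaves, which involve the higher cohomology of the tower as well as its connected components.

## References

- [CDN] P. Colmez, G. Dospinescu, W. Nizioł, *Factorisation de la cohomologie étale p-adique de la tour de Drinfeld*, Forum Math. Pi 11 (2023).
- [Em] M. Emerton, *Ordinary parts of admissible representations of p-adic reductive groups I*, Astérisque 331 (2010).
- [GH] B. Gross, M. Hopkins, *Equivariant vector bundles on the Lubin–Tate moduli space*, Contemp. Math. 158 (1994).
- [HM] D. Hansen, L. Mann, *p-adic sheaves on classifying stacks, and the p-adic Jacquet–Langlands correspondence*, arXiv:2207.04073.
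- [HW] Y. Hu, H. Wang, *On some mod p representations of quaternion algebra over $\mathbb Q_p$*, Compos. Math. 160 (2024).
- [Hub] R. Huber, *Étale cohomology of rigid analytic varieties and adic spaces*, Vieweg, 1996.
- [JL] C. Johansson, J. Ludwig, *A quotient of the Lubin–Tate tower II*, with an appendix by D. Hansen, Math. Ann. 380 (2021).
- [LRZ] S. Li, E. Reinecke, B. Zavyalov, *Relative Poincaré duality in nonarchimedean geometry*, preprint, 2024.
- [Lud] J. Ludwig, *A quotient of the Lubin–Tate tower*, Forum Math. Sigma 5 (2017).
- [Pas] V. Paškūnas, *On some consequences of a theorem of J. Ludwig*, J. Inst. Math. Jussieu 21 (2022).
- [Sch] P. Scholze, *On the p-adic cohomology of the Lubin–Tate tower*, Ann. Sci. Éc. Norm. Supér. 51 (2018).
- [SW] P. Scholze, J. Weinstein, *Moduli of p-divisible groups*, Camb. J. Math. 1 (2013).
- [Str] M. Strauch, *Geometrically connected components of Lubin–Tate deformation spaces with level structures*, Pure Appl. Math. Q. 4 (2008).
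- [Xi] Y. Xiao, *On the cohomological amplitude of the locally analytic Jacquet–Langlands functor*, arXiv:2611.12608.
- [Yi] Z. Yi, *Grassmannians of absolute Banach–Colmez spaces*, arXiv:2610.42110.
- [Za] B. Zavyalov, *Poincaré duality in abstract 6-functor formalisms*, preprint, 2023.
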